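# A short proof that the Identity Problem in ℤ≀ℤ is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong proved that one can decide whether a finitely generated subsemigroup of $\mathbb Z\wr\mathbb Z$ contains the identity, and whether it is a group. We give a short proof. It shows that the semigroup is a group exactly when one explicit sentence about real numbers is true. The algorithm computes the kernel of a matrix over $\mathbb Q[T]$ and then decides this sentence.

## 1. Introduction

The wreath product $\mathbb Z\wr\mathbb Z$ is the group of matrices
$$(y,b):=\begin{pmatrix}X^b&y\\0&1\end{pmatrix},\qquad y\in\mathbb Z[X^{\pm1}],\quad b\in\mathbb Z .$$
Given elements $g_i=(y_i,b_i)$, $1\le i\le n$, let $S$ be the semigroup of their nonempty products. The *Identity Problem* asks whether $S$ contains the identity matrix $I$. The *Group Problem* asks whether $S$ is a group. Both were introduced by Choffrut and Karhumäki [4].

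**Theorem 1 (Dong [6]).** *The Identity Problem and the Group Problem in $\mathbb Z\wr\mathbb Z$ are decidable.*

### Previous work

General membership in $S$ is undecidable, by Lohrey, Steinberg and Zetzsche [10]. Dong first proved Theorem 1 when all $b_i=\pm1$ [5]. The proof of the full theorem in [6] has three stages.

1. Walks are decomposed into primitive circuits and rebuilt from longer circuits. This gives a family of linear systems over polynomials with nonnegative coefficients, each with two constraints on degrees.
2. The local–global principle of Einsiedler, Mouat and Tuncel [8] is extended to respect these constraints. This gives a condition at each positive real number and further conditions at $0$ and $\infty$.
3. The conditions at positive reals are decided by Tarski's theorem. Those at $0$ and $\infty$ are decided using weighted initial forms and super Gröbner bases.

Dong later extended the theorem to all finitely generated metabelian groups [7], and Bodart and Dong extended it to their rational subsemigroups [3]. These proofs use multivariate versions of the same local–global machinery, together with convex geometry. I know of no other proof of Theorem 1.

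### What is new

The case in which all $b_i$ vanish is plain linear programming (Section 4), so assume that some $b_i\ne0$. Put
$$d=\gcd(b_1,\dots,b_n)>0,\qquad \beta_i=b_i/d,\qquad T=X^d,$$
and consider the $\mathbb Q[T]$-module
$$R=\Big\{f\in\mathbb Q[T]^n:\ \sum_{i=1}^n f_i\,(g_i-I)=0\Big\}.$$
Let $B$ be an $n\times m$ matrix over $\mathbb Q[T]$ whose columns generate $R$. Evaluation at a real number $r$ always means substituting $T=r$.

**Theorem 2.** *Suppose that some $b_i\neq0$. Then $S$ is a group if and only if*
$$\exists C\in\mathbb R\ \ \forall r>0\ \ \exists z\in\mathbb R^m:\quad x=B(r)z\ \text{ satisfies }\ 0<x_i<C\sum_{j:\,b_j\ne0}x_j\ \text{ for all } i. \tag{$\star$}$$

This criterion and its proof are the contribution of this paper. Two observations remove most of the earlier work.

* **Linear inequalities replace the degree constraints.** The upper bounds in $(\star)$ suffice to make the relevant graph connected. The unknown constant $C$ costs only one real quantifier. No local–global principle with side conditions is needed.
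* **No conditions at $0$ and $\infty$ are needed.** By Cramer's rule, finitely many polynomial formulas solve a system of strict linear inequalities on the whole half-line (Lemma 3). This removes the initial forms and the Gröbner bases.

The proof also needs no circuit decompositions. The only outside results it uses are Tarski's theorem, Euler's theorem on circuits, and textbook facts about linear equations and inequalities.

Several ideas are borrowed. The use of walks and Euler circuits comes from [5, 6], the removal of gaps by multiplication from [6], and the counting polynomials of Section 3 from [7]. Pólya's theorem was used in this setting in [5]. Gluing local solutions with high powers follows [8, 6]. For compact parameter sets, results like Lemma 3 are familiar in control theory [2].

## 2. Two lemmas on polynomials

Inequalities between vectors are coordinatewise, and $\mathbf 1$ denotes an all-ones vector.

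**Lemma 3.** *Let $A$ be a matrix over $\mathbb Q[T]$ with $m$ columns. Suppose that for every real $r>0$ there is $z\in\mathbb R^m$ with $A(r)z>0$. Then there is $p\in\mathbb Q[T]^m$ with $A(r)p(r)>0$ for all $r>0$.*

*Proof.* Say that $p\in\mathbb Q[T]^m$ *works* at $r$ if $A(r)p(r)>0$.

*Step 1: finitely many vectors suffice.* For each square submatrix $A'$ of $A$, form the vector $\det(A')\operatorname{adj}(A')\mathbf 1$. Place its entries at the column positions of $A'$ and put zeros elsewhere. This gives finitely many *candidates* in $\mathbb Q[T]^m$. We claim that at each $r>0$ some candidate works.

By scaling, the system $A(r)z\ge\mathbf 1$ is solvable. It remains solvable if $z$ must vanish outside a set $J$ indexing a basis of the column space of $A(r)$. These solutions form a nonempty polyhedron in $\mathbb R^J$. It contains no line, so it has a vertex $z$. At this vertex, $|J|$ linearly independent inequalities are tight. That is, $A'(r)z=\mathbf 1$ for a square submatrix $A'$ with column set $J$ and $\det A'(r)\ne0$. The candidate given by $A'$ has the value $(\det A'(r))^2z$ at $r$, so it works at $r$.

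The set of $r>0$ at which a given candidate works is a finite union of open intervals. So finitely many open intervals, each with a working vector, cover $(0,\infty)$. If one interval suffices, we are done. Otherwise take a minimal subcover and choose a rational point in each overlap. This cuts the half-line into pieces
$$(0,c_1],\ [c_1,c_2],\ \dots,\ [c_t,\infty),$$
on each of which a single vector works.

*Step 2: gluing.* Suppose that $p$ works on $(0,c]$ and $q$ works on the piece $E$ that starts at $c$. We show that
$$p+(T/c)^Nq$$
works on $(0,c]\cup E$ for all large $N$. The lemma then follows by gluing the pieces from left to right.

Let $u$ and $v$ be corresponding entries of $Ap$ and $Aq$, both of degree at most $e$. We need $u(r)+(r/c)^Nv(r)>0$. Both $u(c)$ and $v(c)$ are positive, so we can choose $0<\theta<1$ such that $u$ and $v$ are positive on $[\theta c,\,c/\theta]$. On that interval every $N$ will do.

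* On $(0,\theta c]$ we have $u>0$. The function $(r/c)^e\,v/u$ is bounded there, because $u$ vanishes at $0$ to order at most $e$. Hence $(r/c)^N|v|/u=O(\theta^{N-e})$ uniformly, and the positive term $u$ dominates for large $N$.
* On the closed set $E\cap[c/\theta,\infty)$ we have $v>0$. The function $(c/r)^e\,u/v$ is bounded there, because $\deg u\le e$. Hence $(c/r)^N|u|/v=O(\theta^{N-e})$ uniformly, and the positive term $(r/c)^Nv$ dominates for large $N$.

Since $A$ has finitely many rows, every sufficiently large $N$ serves for all of them. ∎

The second lemma is the one-variable case of Pólya's theorem [9, Theorem 56]. We include the classical proof.

**Lemma 4 (Pólya).** *Let $u\in\mathbb R[T]$ be positive on $(0,\infty)$, with lowest exponent $a$ and degree $e$. For all large $N$, the coefficients of $T^a,T^{a+1},\dots,T^{N+e}$ in $(1+T)^Nu$ are all positive.*

*Proof.* After dividing by $T^a$, we may assume $u=\sum_{j=0}^eu_jT^j$ with $u_0,u_e>0$. The polynomial $h(t)=\sum_ju_jt^j(1-t)^{e-j}$ equals $(1-t)^eu\big(t/(1-t)\big)$ for $0\le t<1$, and $h(1)=u_e$. So $h$ has a positive minimum on $[0,1]$.

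Put $M=N+e$ and write $(k)_j=k(k-1)\cdots(k-j+1)$. For $0\le k\le M$, the coefficient of $T^k$ in $(1+T)^Nu$ is
$$\sum_ju_j\binom N{k-j}=\binom Mk\sum_ju_j\frac{(k)_j\,(M-k)_{e-j}}{(M)_e}=\binom Mk\Big(h(k/M)+O(1/M)\Big),$$
where the error is uniform in $k$. This is positive for large $N$. ∎

## 3. Proof of Theorem 2

### Words and walks

Call a word in the letters $g_1,\dots,g_n$ *full* if every letter occurs in it. We use the following standard fact, valid for any generators:
$$S\text{ is a group}\iff\text{some full word has product }I. \tag{1}$$
Indeed, given such a word, we have $I\in S$, and for each $i$ we can write the word as $ug_iv$. Then $g_i^{-1}=vu\in S$. Conversely, if words $w_i$ represent the inverses $g_i^{-1}$, then $g_1w_1\cdots g_nw_n$ is full and has product $I$.

A word $g_{i_1}\cdots g_{i_\ell}$ and a starting point $s_0\in\mathbb Z$ define a walk on $\mathbb Z$. Its $j$-th step has label $i_j$ and goes from $s_{j-1}$ to $s_j=s_{j-1}+\beta_{i_j}$. The *counting polynomials* of the walk are
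$$f_i=\sum_{j:\ i_j=i}T^{s_{j-1}}\qquad(1\le i\le n).$$
Thus the coefficient of $T^k$ in $f_i$ counts the steps with label $i$ that start at $k$.

The second row of $g_i-I$ is zero, so $(y,b)\,(g_i-I)=X^b(g_i-I)$ for every group element $(y,b)$. Appending the $j$-th letter therefore changes the partial product by $T^{s_{j-1}-s_0}(g_{i_j}-I)$. Summing over $j$ gives
$$T^{s_0}\,(g_{i_1}\cdots g_{i_\ell}-I)=\sum_{i=1}^nf_i\,(g_i-I). \tag{2}$$

For a vector $f$ of polynomials, we write $F=\sum_{j:\,b_j\ne0}f_j$.

### If $S$ is a group, then $(\star)$ holds

Take a full word with product $I$, of length $\ell$. Start its walk far enough to the right that all $s_j\ge0$. The counting polynomials $f_i$ are nonzero and have nonnegative coefficients. By (2) we have $f\in R$, so $f=Bp$ for some $p\in\mathbb Q[T]^m$.

The walk is closed and visits at least two points. It therefore leaves each point it visits by a step of nonzero length. So whenever $T^k$ occurs in $f_i$, its coefficient in $F$ is at least $1$, while its coefficient in $f_i$ is at most $\ell$. Hence
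$$0<f_i(r)\le\ell F(r)\qquad\text{for all }r>0.$$
Thus $(\star)$ holds with $C=\ell+1$ and $z=p(r)$.

### If $(\star)$ holds, then $S$ is a group

Increasing $C$ preserves $(\star)$, so we may take $C$ to be a positive integer. The $2n$ inequalities in $(\star)$ then have the form $A(r)z>0$ for a matrix $A$ over $\mathbb Q[T]$. Lemma 3 gives $f=Bp\in R$ such that all the polynomials $f_i$ and $CF-f_i$ are positive on $(0,\infty)$. Multiply $f$ by a positive integer to clear denominators, and put $D=\max_i\deg f_i$.

Since $\gcd(\beta_1,\dots,\beta_n)=1$, we can write $1$ as a sum of terms $\pm\beta_i$, with repetitions allowed. Fix such a sum. Let $L$ be an integer bounding the absolute values of all its partial sums and of all the $\beta_i$.

Now replace $f$ by $(1+T)^Nf\in R$, where $N\ge D+3L$ is large. By Lemma 4, for every $i$:

* **(a)** $f_i$ has nonnegative integer coefficients, and the exponents occurring in it form an interval of integers containing $[D,\,D+3L]$;
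* **(b)** $CF-f_i$ has nonnegative coefficients.

Build a finite directed multigraph $\Gamma$ as follows. For each term $cT^k$ of $f_i$, draw $c$ edges with label $i$ from $k$ to $k+\beta_i$. The vertices are the endpoints of these edges.

The upper left entry of the equation defining $R$ reads $\sum_iT^{\beta_i}f_i=\sum_if_i$. Comparing coefficients shows that every vertex has equal in-degree and out-degree.

We check that $\Gamma$ is connected when directions are ignored. Let $K$ be the set of integers in $[D+L,\,D+2L]$.

1. *The set $K$ lies in one component.* Starting at any $k\in K$, the terms of our fixed sum lead to $k+1$ without leaving $[D,\,D+3L]$. By (a), edges of every label start at every integer of that interval. So each step follows an edge, forwards or backwards.
2. *Every edge that is not a loop is connected to $K$.* Suppose it has label $i$ and starts at $k$. Since $0<|\beta_i|\le L$, some $k'\in K$ is congruent to $k$ modulo $\beta_i$. By (a), an edge with label $i$ starts at every integer from $k$ to $k'$. A chain of these edges joins $k$ to $k'$.
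3. *Every loop is connected to $K$.* If there is a loop at $k$, then $T^k$ occurs in $F$ by (b). So an edge that is not a loop also starts at $k$.

Euler's theorem says that a finite connected directed multigraph with equal in-degree and out-degree at each vertex has a closed walk using every edge exactly once. The labels along such a walk in $\Gamma$ spell a full word, and the counting polynomials of the walk are the $f_i$. Since $f\in R$, equation (2) shows that this word has product $I$. By (1), $S$ is a group. ∎

## 4. Proof of Theorem 1

**The Group Problem.** Suppose first that all $b_i=0$. By (1), $S$ is a group exactly when $\sum_ix_iy_i=0$ has a solution in positive integers. Equivalently, it has a solution in rationals $x_i\ge1$. Comparing coefficients turns this into a linear program.

Otherwise we compute $B$. Multiply the equation defining $R$ by a power of $X$ to remove negative exponents. Then expand its entries in the basis $1,X,\dots,X^{d-1}$ of $\mathbb Q[X]$ over $\mathbb Q[T]$. This presents $R$ as the kernel of an explicit $2d\times n$ matrix $P$ over $\mathbb Q[T]$.

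Using Euclid's algorithm on columns, find a matrix $U$, invertible over $\mathbb Q[T]$, such that $PU$ is in column echelon form. The columns of $U$ corresponding to zero columns of $PU$ generate $R$, and we take them as the columns of $B$. If there are none, we take $B$ to be one zero column.

Now $(\star)$ is an explicit first-order sentence about the ordered field $\mathbb R$, with rational coefficients. Tarski's theorem [11] says that the truth of such sentences is decidable. By Theorem 2, this decides whether $S$ is a group.

**The Identity Problem.** We use the standard reduction of [1]. If a nonempty word has product $I$, then by (1) the letters occurring in it generate a group as a semigroup. Conversely, any subgroup contains $I$. So $I\in S$ exactly when the Group Problem has a positive answer for some nonempty subset of $\{g_1,\dots,g_n\}$, and we test each subset. ∎

## 5. An example

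The following example shows the role of $C$. Take $g_1=(0,1)$, $g_2=(1,-1)$ and $g_3=(-X^a,0)$ with $a\ge1$. The equations of $R$ are $f_2=Tf_1$ and $f_2=T^af_3$, so $R$ is generated by $(T^{a-1},T^a,1)$. Condition $(\star)$ says that $r^{a-1}+r^a$ is bounded away from $0$ on $(0,\infty)$.

This holds for $a=1$, and indeed $g_1g_2g_3=I$ in that case. For $a\ge2$ it fails, so $S$ is not a group, although a suitable $C$ exists for each fixed $r$. The uniformity of $C$ in $r$ is what replaces the degree constraints of [6].
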